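\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}

\title[Relaxed coparking functions by inclusion--exclusion]{Relaxed coparking functions and matroid $h$-vectors by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Stanley predicts that every matroid $h$-vector is the degree sequence of a pure multicomplex. Oh proved that when a matroid with a fixed basis carries a fibre system, its relaxed coparking functions form such a multicomplex. We give a short proof of this theorem by one induction on the corank. The relaxed coparking functions and the independent sets are covered by matching pieces, and inclusion--exclusion compares the two covers. No extension sets and no deletion--contraction tree are needed. The argument applies to every family of cycles satisfying a Hall-type inequality, so it also covers all cycle systems and all generalized cycle systems with nonempty unique unions.
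\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The independent sets of a finite matroid $M$ form a Cohen--Macaulay complex, and so the $h$-vector $h(M)$ of this complex counts, degree by degree, the monomials of some multicomplex. In 1977 Stanley asked for a multicomplex with one further property \cite{Stanley}.

\begin{conjecture}[Stanley]
For every matroid $M$ there is a pure multicomplex with degree sequence $h(M)$.
\end{conjecture}

Merino settled the cographic case with the $G$-parking functions of chip-firing \cite{MerinoTutte,Merino2001}. Corry, Dochtermann, McClain, Perkinson and Yi \cite{CycleSystems} carried his construction over to matroids with a \emph{cycle system}, where the multicomplex consists of \emph{coparking functions}. Only regular matroids have cycle systems, as Dochtermann, Huang, Mawhinney, Oh and Xu showed \cite{Regular}. The introductions of \cite{CycleSystems,Oh} survey the other known cases of the conjecture.

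Oh \cite{Oh} starts instead from the fundamental circuits of any basis of any matroid. A subfamily that violates the axiom of a cycle system is called a \emph{dead stratum}. Each dead stratum is to be given a \emph{fibre}, a pure multicomplex realising the $h$-vector of an associated minor, and a compatible system of fibres defines the \emph{relaxed coparking functions}. The main result of that paper is the following.

\begin{theorem}[{Oh \cite[Theorems 1.2 and 4.10]{Oh}}]\label{thm:intro}
For every matroid $M$, every basis $B_0$ and every fibre system on $(M,B_0)$, the set of relaxed coparking functions is a pure multicomplex with degree sequence $h(M)$. So a matroid that carries a fibre system satisfies Stanley's conjecture.
\end{theorem}

Oh applies it to triconed graphs, the Petersen graph, uniform matroids, and matroids of corank two or of rank at most four. His proof, the only earlier one we know of, first partitions the relaxed coparking functions by the largest stratum that can be fired. Each part is the product of a shifted fibre and an \emph{extension set}. The extension sets are then identified with coparking sets of contractions and shown to be pure by a burning algorithm. Finally the count is reduced to a \emph{stratum identity}, which is verified term by term along a deletion--contraction tree, with the help of two lemmas that track circuits through its labelled minors.

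Our proof uses only the elements that lie in exactly one circuit of the whole family. Let $D_i$ be the set of such elements in the circuit $C_i$. For each $i$ we compare
\[
  \text{the vectors $a$ with } a_i<|D_i|
  \qquad\text{and}\qquad
  \text{the independent sets $I$ with } D_i\not\subseteq I.
\]
On either side, imposing the condition removes $C_i$ from the problem and contributes a factor $1+t+\dots+t^{|D_i|-1}$ to the generating function. The vectors that satisfy none of the conditions form a shifted fibre, the independent sets that satisfy none come from the associated minor, and these two classes agree by the definition of a fibre. Inclusion--exclusion then gives the degree sequence, and the same cover gives purity.

All that the induction needs from the fundamental circuits is an inequality on coranks, so we take that inequality as the hypothesis (Theorem~\ref{thm:main}). Oh asks whether the model extends to other families of cycles \cite[Question~7.4]{Oh}, and leaves open the case of generalized cycle systems that do not come from a basis. We obtain a positive answer for all generalized cycle systems with nonempty unique unions (Corollary~\ref{cor:gcs}). For arbitrary families the statement is false (Example~\ref{ex:fail}).

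The model is that of \cite{Oh}, and the ingredients of our proof also have precedents. Discarding a coordinate with $a_i<|D_i|$ is one step of Dhar's burning algorithm \cite{Dhar}, as adapted in \cite{CycleSystems,Oh}, and our purity argument is an inductive form of the burning argument. Lemma~\ref{lem:sets}(b) reflects the fact that the elements of $D_i$ are in series, which for cycle systems is \cite[Lemma~3.1]{Regular}. Inclusion--exclusion over the items that can be removed first is a classical device, familiar from Robinson's count of acyclic digraphs by their sources \cite{Robinson}. Our contribution is to apply it to the vectors and the independent sets side by side.

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:model} recalls the model and proves the theorem. Section~\ref{sec:cs} applies it to cycle systems and generalized cycle systems, and Section~\ref{sec:outlook} describes the limits of the argument.

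\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids, \texorpdfstring{$h$}{h}-vectors and multicomplexes}

Our matroid terminology is that of \cite{Oxley}. Let $M$ have finite ground set $E$ and rank function $r$. By a \emph{cycle} we mean a union of circuits. The \emph{corank} of $X\subseteq E$ is $g(X)=|X|-r(X)$. For $e\in X$,
\begin{equation}\label{eq:corank}
  g(X\setminus e)=
  \begin{cases}
    g(X)-1 & \text{if $e$ lies in a circuit contained in $X$,}\\
    g(X)   & \text{otherwise.}
  \end{cases}
\end{equation}
Thus $g$ is monotone, and if $Y\subseteq X$ and $g(Y)=g(X)$, then every circuit contained in $X$ is contained in $Y$.

We identify the $h$-vector with the polynomial
\begin{equation}\label{eq:h}
  h(M)=\sum_k h_kt^k=\sum_{I\text{ independent}}t^{|I|}(1-t)^{r(M)-|I|}.
\end{equation}
Like \cite{Oh}, we use two standard facts (see \cite{Bjorner}): the polynomial $h(M)$ is unchanged when a coloop is deleted, and its degree is $r(M)$ when $M$ has no coloops.

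For a finite set $R$, order $\N^R$ coordinatewise and call $|a|=\sum_ia_i$ the \emph{degree} of $a$. A \emph{multicomplex} is a finite down-closed subset $Q\subseteq\N^R$, and it is \emph{pure} when its maximal elements share one degree. It has \emph{degree sequence} $h(M)$ when $\sum_{a\in Q}t^{|a|}=h(M)$.

\subsection{Families of cycles and unique unions}

Let $\CC=(C_i)_{i\in R}$ be a family of cycles of $M$. For $\sigma\subseteq R$ put $A_\sigma=\bigcup_{i\in\sigma}C_i$. The \emph{unique union} $U_\sigma$ consists of the elements that belong to $C_i$ for exactly one $i\in\sigma$. Directly from this definition,
\begin{equation}\label{eq:mono}
  C_i\cap U_\sigma\subseteq C_i\cap U_\tau\qquad(i\in\tau\subseteq\sigma).
\end{equation}

\begin{definition}\label{def:hall}
We call $\CC$ a \emph{Hall family} if $|R|=g(E)$ and $g(A_\sigma)\ge|\sigma|$ for all $\sigma\subseteq R$.
\end{definition}

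The fundamental circuits $C_i\subseteq B_0\cup i$ of a basis $B_0$, indexed by $R=E\setminus B_0$, form a Hall family. Indeed $|R|=g(E)$, and $A_\sigma$ is spanned by $A_\sigma\cap B_0$, which has $|A_\sigma|-|\sigma|$ elements.

\section{Relaxed coparking functions}\label{sec:model}

\subsection{Strata, fibres and the main theorem}

The next two definitions are Oh's \cite[Section~4]{Oh}. He states them for fundamental circuits, and we read them for any family $\CC$ of cycles.

\begin{definition}\label{def:strata}
A \emph{stratum} is a nonempty subset $\sigma\subseteq R$. Its \emph{baseline} $b_\sigma\in\N^\sigma$ is given by $b_\sigma(i)=|C_i\cap U_\sigma|$, and $\sigma$ \emph{can be fired} from a vector $a$ when $a|_\sigma\ge b_\sigma$. The stratum is \emph{live} when $U_\sigma$ is dependent. Otherwise it is \emph{dead}, and its \emph{dead node} is the minor $K_\sigma=(M|A_\sigma)/U_\sigma$.
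\end{definition}

\begin{definition}\label{def:fibre}
Let $F$ assign a set $F(\sigma)\subseteq\N^\sigma$ to each dead stratum $\sigma$. A vector $a$ is \emph{coparking at} a stratum $\tau$ if either $\tau$ cannot be fired from $a$, or $\tau$ is dead and $a|_\tau-b_\tau\in F(\tau)$. The assignment $F$ is a \emph{fibre system} if for each dead $\sigma$:
\begin{enumerate}[label=(\roman*)]
\item $F(\sigma)$ is a pure multicomplex with degree sequence $h(K_\sigma)$;
\item each vector of $b_\sigma+F(\sigma)$ is coparking at all strata $\tau\subsetneq\sigma$.
\end{enumerate}
The \emph{relaxed coparking functions} are the vectors of $\N^R$ that are coparking at all strata. We write $\PP^*(F)$ for the set of them.
\end{definition}

A fibre system on $(M,B_0)$ is a fibre system for the fundamental circuits of $B_0$. These form a Hall family, so Theorem~\ref{thm:intro} is a special case of the following.

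\begin{theorem}\label{thm:main}
Let $F$ be a fibre system for a Hall family $(C_i)_{i\in R}$ on $M$. Then $\PP^*(F)$ is a multicomplex with degree sequence $h(M)$, and each of its maximal elements has degree $|A_R|-|R|$.
\end{theorem}

\subsection{Removing cycles from the family}

Fix a Hall family and a fibre system $F$ for it. Put
\[
  D_i=C_i\cap U_R=A_R\setminus A_{R\setminus i},\qquad d_i=|D_i|=b_R(i).
\]
The sets $D_i$ are pairwise disjoint, with union $U_R$. In the two lemmas below, $S\subseteq R$ is a set with $d_i\ge1$ for all $i\in S$, and
\[
  D_S=\bigcup_{i\in S}D_i,\qquad M_S=M\setminus D_S.
\]

\begin{lemma}[Independent sets]\label{lem:sets}
With this notation:
\begin{enumerate}[label=(\alph*)]
\item $M_S$ has corank $|R|-|S|$. Equivalently, $r(M)=r(M_S)+\sum_{i\in S}(d_i-1)$.
\item If $X\subseteq E$ and $D_i\not\subseteq X$ for all $i\in S$, then $X$ is independent if and only if $X\setminus D_S$ is.
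\end{enumerate}
\end{lemma}
\begin{proof}
Choose any $e_i\in D_i$ for each $i\in S$, and let $Z$ be the set of chosen elements. Each $e_i$ lies in a circuit inside $C_i$, and that circuit contains no other element of $Z$. Removing the $e_i$ one at a time, we get $g(E\setminus Z)=|R|-|S|$ from \eqref{eq:corank}. As $A_{R\setminus S}\subseteq E\setminus D_S\subseteq E\setminus Z$,
\[
  |R|-|S|\le g(A_{R\setminus S})\le g(E\setminus D_S)\le g(E\setminus Z)=|R|-|S|.
\]
Equality holds throughout. This proves (a), and shows that every circuit avoiding $Z$ avoids $D_S$. For (b), choose each $e_i$ outside $X$. Then every circuit contained in $X$ is contained in $X\setminus D_S$.
\end{proof}

Deleting $D_S$ does not change the restriction $M|A_{R\setminus S}$. So by (a) the cycles $(C_j)_{j\in R\setminus S}$ form a Hall family on $M_S$, and the sets $F(\sigma)$ with $\sigma\subseteq R\setminus S$ form a fibre system $F_S$ for it.

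\begin{lemma}[Vectors]\label{lem:vectors}
We have
\[
  \{a\in\PP^*(F): a_i<d_i\text{ for all }i\in S\}
  =\PP^*(F_S)\times\prod_{i\in S}\{0,1,\dots,d_i-1\}.
\]
\end{lemma}
\begin{proof}
Let $a\in\N^R$ have $a_i<d_i$ for all $i\in S$. A stratum $\tau$ containing some $i\in S$ cannot be fired from $a$, because $b_\tau(i)\ge d_i$ by \eqref{eq:mono}. The conditions at the remaining strata say that $a|_{R\setminus S}\in\PP^*(F_S)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $F(\tau)$ is down-closed, so the vectors that are coparking at a given stratum form a down-closed set. Hence $\PP^*(F)$ is down-closed.

We prove the other claims by induction on $|R|$. If $R=\emptyset$, then all elements are coloops, $h(M)=1$ and $\PP^*(F)=\{0\}$. Let $R\ne\emptyset$. Since $g(A_R)=g(E)$, the elements outside $A_R$ are coloops, and we delete them. Now $E=A_R$, the matroid has no coloops, and $r(M)=|A_R|-|R|$. For $S\subseteq R$ put
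\begin{align*}
  \PP_S&=\{a\in\PP^*(F): a_i<d_i\text{ for all }i\in S\},\\
  \II_S&=\{I\text{ independent}: D_i\not\subseteq I\text{ for all }i\in S\}.
\end{align*}
Let $\PP_{\mathrm{top}}$ consist of the $a\in\PP^*(F)$ that lie in no $\PP_{\{i\}}$, that is, those with $a\ge b_R$. Let $\II_{\mathrm{top}}$ consist of the independent sets that lie in no $\II_{\{i\}}$, that is, those containing $U_R$. If $R$ is live, both are empty. If $R$ is dead, then $K_R=M/U_R$, $|b_R|=|U_R|$, and
\begin{equation}\label{eq:top}
  \PP_{\mathrm{top}}=b_R+F(R),\qquad
  \II_{\mathrm{top}}=\{U_R\cup J: J\text{ independent in }K_R\}.
\end{equation}
In the first equality, the inclusion $\subseteq$ is the coparking condition at $R$, and $\supseteq$ follows from Definition~\ref{def:fibre}(ii).

\smallskip
\emph{Purity.} The pieces $\PP_{\mathrm{top}}$ and $\PP_{\{i\}}$, $i\in R$, cover $\PP^*(F)$. By Lemma~\ref{lem:vectors} and induction, a nonempty $\PP_{\{i\}}$ is finite and its maximal elements have degree
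\[
  |A_{R\setminus i}|-(|R|-1)+(d_i-1)=|A_R|-|R|=r(M).
\]
If $R$ is dead, then $K_R$ has no coloops, since contraction creates none, and so $h(K_R)$ has degree $r(K_R)$. By \eqref{eq:top} and Definition~\ref{def:fibre}(i), the set $\PP_{\mathrm{top}}$ is finite and its maximal elements have degree $|U_R|+r(K_R)=r(M)$. Thus $\PP^*(F)$ is finite. Each of its maximal elements is maximal in a piece, and so has degree $r(M)$.

\smallskip
\emph{Degree sequence.} Give a vector $a$ the weight $t^{|a|}$ and an independent set $I$ the weight $t^{|I|}(1-t)^{r(M)-|I|}$, and write $w$ for total weight. By \eqref{eq:h} we must show that $w(\PP_\emptyset)=w(\II_\emptyset)$. Inclusion--exclusion gives
\begin{equation}\label{eq:sieve}
  w(\PP_{\mathrm{top}})=\sum_{S\subseteq R}(-1)^{|S|}w(\PP_S),\qquad
  w(\II_{\mathrm{top}})=\sum_{S\subseteq R}(-1)^{|S|}w(\II_S).
\end{equation}
The two left sides are equal. Both are $0$ if $R$ is live, and both are $t^{|U_R|}h(K_R)$ if $R$ is dead, by \eqref{eq:top} and Definition~\ref{def:fibre}(i). It therefore suffices to show that $w(\PP_S)=w(\II_S)$ for $S\ne\emptyset$.

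If $d_i=0$ for some $i\in S$, both sets are empty. Otherwise, by Lemma~\ref{lem:sets}(b), the members of $\II_S$ are the unions of an arbitrary independent set of $M_S$ with an arbitrary proper subset of each $D_i$, $i\in S$. By Lemma~\ref{lem:sets}(a) the weight factors accordingly:
\[
  w(\II_S)=h(M_S)\prod_{i\in S}\ \sum_{Y\subsetneq D_i}t^{|Y|}(1-t)^{d_i-1-|Y|}
  =h(M_S)\prod_{i\in S}\frac{1-t^{d_i}}{1-t}.
\]
By Lemma~\ref{lem:vectors} and induction, the last expression is $w(\PP_S)$.
\end{proof}

\begin{example}[The cover in corank two]\label{ex:cover}
Start from the uniform matroid $U_{3,5}$ on $\{1,2,x,y,z\}$, and let $M$ be obtained by adding an element $1'$ in series with $1$. The basis $\{1',x,y,z\}$ has fundamental circuits $C_1=\{1,1',x,y,z\}$ and $C_2=\{2,x,y,z\}$, so $D_1=\{1,1'\}$ and $D_2=\{2\}$. The only dead stratum is $R=\{1,2\}$, with $b_R=(2,1)$, $K_R\cong U_{1,3}$ and $F(R)=\{(0,0),(1,0),(0,1)\}$. The pieces are
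\begin{gather*}
  \PP_{\{1\}}=\{0,1\}\times\{0,1,2,3\},\qquad
  \PP_{\{2\}}=\{0,1,2,3,4\}\times\{0\},\\
  \PP_{\mathrm{top}}=\{(2,1),(3,1),(2,2)\},
\end{gather*}
and the first two overlap in $\{0,1\}\times\{0\}$. In each piece the maximal elements have degree $4$. The union has $8+5-2+3=14$ elements and degree sequence $(1,2,3,4,4)=h(M)$.
\end{example}

\section{Cycle systems and generalized cycle systems}\label{sec:cs}

Consider a family of $g(E)$ cycles. It is a \emph{cycle system} \cite{CycleSystems} when all strata are live. It is a \emph{generalized cycle system} when $U_\sigma$ is a basis of $M|A_\sigma$ for each dead $\sigma$. The second notion is also due to the authors of \cite{CycleSystems}; see \cite[Definition~3.5]{Oh}.

\begin{corollary}\label{cor:gcs}
Let $\CC$ be a generalized cycle system on $M$ with $U_\sigma\ne\emptyset$ for all strata $\sigma$. Then
\[
  \{a\in\N^R:\text{ each stratum $\tau$ that can be fired from $a$ is dead and has }a|_\tau=b_\tau\}
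\]
is a pure multicomplex with degree sequence $h(M)$. In particular $M$ satisfies Stanley's conjecture.
\end{corollary}
\begin{proof}
For a stratum $\sigma$ choose $e\in U_\sigma$, say $e\in C_i$ with $i\in\sigma$. Then $A_{\sigma\setminus i}\subseteq A_\sigma\setminus e$, so $g(A_\sigma)\ge g(A_{\sigma\setminus i})+1$ by \eqref{eq:corank}. By induction on $|\sigma|$, the family is a Hall family.

Next we check, as in \cite[Lemma~4.8]{Oh}, that $F(\sigma)=\{0\}$ defines a fibre system. Condition (i) holds because every dead node has rank zero. For (ii), let $\sigma$ be dead and suppose that $\tau\subsetneq\sigma$ can be fired from $b_\sigma$. Then \eqref{eq:mono} is an equality for each $i\in\tau$. So $b_\sigma|_\tau=b_\tau$, and $U_\tau\subseteq U_\sigma$ is independent. The displayed set is $\PP^*(F)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The hypothesis on $U_\sigma$ excludes only degenerate families. In a generalized cycle system, $U_\sigma=\emptyset$ forces $A_\sigma$ to consist of loops. So the hypothesis holds whenever each $C_i$ contains a non-loop, and whenever the $C_i$ are distinct circuits. It also holds for every cycle system, and there the corollary is \cite[Proposition~4.3 and Theorem~4.5]{CycleSystems}. For the fundamental circuits of a basis it is \cite[Corollary~4.27]{Oh}.

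\section{Limitations and further directions}\label{sec:outlook}

The inequality of Definition~\ref{def:hall} cannot be omitted from Theorem~\ref{thm:main}, even for distinct circuits.

\begin{example}\label{ex:fail}
Let $M=U_{1,3}\oplus U_{1,2}$, of corank three, and let $C_1,C_2,C_3$ be the three circuits of the first summand. The singletons are live with baseline $2$, and the pairs are live with baseline $(1,1)$. The stratum $R$ is dead, with $b_R=0$ and $K_R=U_{1,3}$. So $F(R)=\{(0,0,0),(1,0,0),(0,1,0)\}$ defines a fibre system. Here $\PP^*(F)=F(R)$ has degree sequence $(1,2)$, whereas $h(M)=(1,3,2)$.
\end{example}

Our argument bypasses the stratum identity of \cite{Oh} and does not reprove it. That identity holds whether or not fibres exist, and keeps its own interest. The argument also takes the fibre system as given, as Theorem~\ref{thm:intro} does. Some bases carry none \cite[Section~7]{Oh}, and Theorem~\ref{thm:main} allows one to look for fibres among a larger supply of families.

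\begin{question}
Is there a graphic matroid in which no basis carries a fibre system, but some Hall family does?
\end{question}

\section*{Use of AI tools}
This note, including its proofs, was written by Claude (Anthropic). No result in it depends on machine computation.

\begin{thebibliography}{99}

\bibitem{Bjorner}
A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid Applications (N.~White, ed.), Cambridge University Press, 1992, pp.~226--283.

\bibitem{CycleSystems}
S.~Corry, A.~Dochtermann, S.~McClain, D.~Perkinson and L.~Yi, \emph{Cycle systems, coparking functions, and $h$-vectors of matroids}, arXiv:2509.11460, 2025.

\bibitem{Dhar}
D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem{Regular}
A.~Dochtermann, E.~Huang, K.~Mawhinney, S.~Oh and Y.~Xu, \emph{Matroids with cycle systems are regular}, arXiv:2609.13361, 2026.

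\bibitem{MerinoTutte}
C.~Merino, \emph{Chip firing and the Tutte polynomial}, Ann. Comb. \textbf{1} (1997), 253--259.

\bibitem{Merino2001}
C.~Merino, \emph{The chip firing game and matroid complexes}, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AA} (2001), 245--255.

\bibitem{Oh}
S.~Oh, \emph{Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors}, arXiv:2609.17446, 2026.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, second ed., Oxford University Press, 2011.

\bibitem{Robinson}
R.~W. Robinson, \emph{Counting labeled acyclic digraphs}, New Directions in the Theory of Graphs (F.~Harary, ed.), Academic Press, 1973, pp.~239--273.

\bibitem{Stanley}
R.~P. Stanley, \emph{Cohen--Macaulay complexes}, Higher Combinatorics (M.~Aigner, ed.), Reidel, 1977, pp.~51--62.

\end{thebibliography}

\end{document}
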